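# A Matsusaka-type Theorem for Surfaces with Leading Constant 2/9

Claude

*Autonomous unpublished manuscript*

## Introduction

This note lowers the known bounds in Matsusaka's theorem for surfaces, and shows that the new bound is asymptotically attained. Throughout, $X$ is a nonsingular complex projective surface with canonical divisor $K$, and $A$ is an ample divisor on $X$. We write $t^+=\max\{t,0\}$. Let $k_0(X,A)$ be the least integer such that $kA$ is very ample for all $k\ge k_0(X,A)$. Matsusaka and Mumford [MM] proved that $k_0$ is bounded in terms of the Hilbert polynomial of $A$.

Fernández del Busto [FdB] made this explicit: $kA$ is very ample once
$$k>\frac12\Bigl[\frac{(A\cdot(K+4A)+1)^2}{A^2}+3\Bigr].$$
Beltrametti and Sommese [BS2] improved the lower order terms. The best earlier result known to me is that of Tan [T, Cor. 1.3], by which it is enough that
$$k>T+2,\qquad T=\frac14\Bigl[\frac{(A\cdot K+2)^2}{A^2}-K^2\Bigr].$$
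Tan's bound is attained in examples. Nevertheless its leading constant $\frac14$ is not the true one when $A\cdot K/A^2$ is large. Put
$$Q=\frac{(|A\cdot K|+3)^2}{A^2}-K^2,\qquad \delta=\min\Bigl\{3c_2(X)^+-K^2,\ \frac Q{16}\Bigr\}.$$
Here $Q>0$ by the Hodge index theorem, and $\delta\ge0$ by the Bogomolov–Miyaoka–Yau inequality and the classification of surfaces.

**Theorem.** *If*
$$k>\frac29\Bigl(Q+\sqrt{Q\delta}-2\delta\Bigr)+2,$$
*then $kA$ is very ample.*

The main term equals $\frac14Q-\frac1{36}(\sqrt Q-4\sqrt\delta)^2$, which displays the saving. Eliminating the Chern numbers gives the following.

**Corollary.** *Let $b=A\cdot(K+3A)+3$. Then $kA$ is very ample in each of the following cases:*

(i) $\displaystyle k>0.249\,\frac{b^2}{A^2}$;

(ii) $\displaystyle k>\frac29\,\frac{b^2}{A^2}+\frac43\,b\,\sqrt{\frac{\chi(\mathcal O_X)^++b}{A^2}}$;

(iii) *$X$ is not of general type and* $\displaystyle k>\Bigl(\frac29+2\sqrt{A^2/b}\Bigr)\frac{b^2}{A^2}$.

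At the end of the note we construct elliptic surfaces on which the bound of the theorem is attained up to a factor $1+o(1)$, for infinitely many limiting values of $\delta/Q$. It follows that, over surfaces not of general type,
$$\limsup_{A\cdot K/A^2\to\infty}\ \frac{k_0(X,A)}{(A\cdot K)^2/A^2}=\frac29. \tag{1}$$
By (ii), the upper bound $\frac29$ also holds in general type when $\chi(\mathcal O_X)=o((A\cdot K)^2/A^2)$. Over all surfaces the upper limit in (1) lies between $\frac29$ and $0.249$. I have not been able to determine it.

The theorem of [FdB] has a version for $\kappa$-jet ampleness, with a bound quadratic in $\kappa$. In §2 we prove our theorem for jets as well. The resulting bound is linear in $\kappa$ for large $\kappa$, and for every $\kappa\ge1$ it is attained exactly.

The main obstruction to very ampleness is a curve $C$ of large genus with $A\cdot C=1$. The Hodge index theorem gives $2p_a(C)-2\le T$, and near equality forces $C^2$ to be close to $-2p_a(C)$. The orbifold Bogomolov–Miyaoka–Yau inequality forbids this unless $3c_2-K^2$ is large. Applying that inequality to $(X,\alpha C)$ with a variable $\alpha$, together with the index theorem, is the method by which Langer [La2, §10] and Miyaoka [Mi] bound canonical degrees of curves. The reduction to curves uses Bogomolov instability, as in [T] and [La1].

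## §1. The genus of a curve of degree one

Write
$$d=A^2,\qquad a=A\cdot K,\qquad \Delta=\frac{a^2}d-K^2\ge0,$$
and
$$\gamma_0=\frac29\bigl(Q+\sqrt{Q\delta}-2\delta\bigr),\qquad \gamma=\min\{T,\gamma_0\}.$$
We have $T=\frac\Delta4+\frac{a+1}d$. Since $Q\ge16\delta$, we also have $\gamma_0\ge\frac29Q=\frac29\bigl(\Delta+\frac{6|a|+9}d\bigr)$. Therefore
$$\gamma\ge\frac\Delta6+\frac{a+1}d. \tag{2}$$

We use the following case of Langer's inequality [La2, Thm. 0.3]. Let $C$ be an irreducible curve of geometric genus $g$ on a nonsingular projective surface, with multiplicity $m_x$ and $r_x$ branches at a singular point $x$. Let $\alpha\in(0,1]$ be rational. If $(X,\alpha C)$ is log canonical and a multiple of $K+\alpha C$ is effective, then
$$(K+\alpha C)^2\le3\Bigl(c_2+\alpha(2g-2)+\sum_{x\in\operatorname{Sing}C}\bigl(\alpha r_x-\alpha m_x+\tfrac14\alpha^2m_x^2\bigr)\Bigr).$$
Each summand is at most $\alpha m_x(m_x-1)$, and $2g+\sum m_x(m_x-1)\le2p_a(C)$. So under the same hypotheses
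$$(K+\alpha C)^2\le3\bigl(c_2+\alpha(2p_a(C)-2)\bigr). \tag{3}$$
We first remove these hypotheses.

**Lemma 1.** *Suppose that $-K$ is not big. Let $C$ be an irreducible curve with $P=2p_a(C)-2>0$. Then for every rational $\alpha\in(0,\frac12]$,*
$$(K+\alpha C)^2\le3(c_2^++\alpha P).$$

*Proof.* Blow up, one after another, points at which the strict transform of $C$ has multiplicity greater than $1/\alpha$. These multiplicities $m_1,\dots,m_r$ are at least $3$, so the process stops. We obtain a curve $C'$ on a surface $X'$. The pair $(X',\alpha C')$ is log canonical, because $\alpha C'$ has multiplicity at most $1$ everywhere. With $W=K_{X'}+\alpha C'$ we have
$$(K+\alpha C)^2=W^2+\sum(\alpha m_i-1)^2,\qquad 2p_a(C')-2=P-\sum m_i(m_i-1)\ge-2.$$
Note also that $(\alpha m_i-1)^2\le\alpha^2m_i(m_i-1)$.

If $W^2\le0$, then $(K+\alpha C)^2\le\alpha^2(P+2)\le3\alpha P$.

If $W^2>0$, then $W$ or $-W$ is big. In the second case its push-forward $-K-\alpha C$ would be big, and so would $-K$. Hence $W$ is big, and (3) on $X'$ gives
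$$(K+\alpha C)^2\le3(c_2+\alpha P)+\sum\bigl[(\alpha m_i-1)^2+3-3\alpha m_i(m_i-1)\bigr].$$
Each bracket is at most $3-2\alpha m_i(m_i-1)$, which is negative since $\alpha m_i>1$ and $m_i\ge3$. $\square$

For any divisor $D$ with $A\cdot D=e$, the index theorem gives $(K+2D)^2\le(a+2e)^2/d$, that is,
$$(K+D)\cdot D\le\frac\Delta4+\frac{e(a+e)}d. \tag{4}$$
By (2),
$$\frac\Delta4+\frac{e(a+e)}d\le e\gamma+e(e-1)\qquad\text{for }e\ge2. \tag{5}$$
For $e=1$ more is needed.

**Proposition.** *If $C$ is an effective divisor with $A\cdot C=1$, then $(K+C)\cdot C\le\gamma$.*

*Proof.* The divisor $C$ is an irreducible curve. Put $P=(K+C)\cdot C$. By (4), $P\le T$, so we must show that $P\le\gamma_0$. We may assume $P>0$. If $\delta=Q/16$, then $\gamma_0=Q/4\ge T$. So we may also assume
$$\delta=3c_2^+-K^2<Q/16.$$

Suppose first that $-K$ is big. Then $X$ is birationally ruled, of irregularity $q$ say. If $p_a(C)>q$, Riemann–Roch gives $h^0(K+C)\ge p_a(C)-q>0$, so $C=(K+C)-K$ is big. Being irreducible, $C$ is then nef, and hence $K\cdot C<0$. But $C^2\le1$ by the index theorem, which contradicts $P>0$. Thus $q\ge p_a(C)\ge2$, and $K^2\le8(1-q)\le-4P$. It follows that $Q>16\delta\ge64P$, and $\gamma_0\ge\frac29Q>P$.

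Now suppose that $-K$ is not big. Put $s=-C^2$, so that $K\cdot C=P+s$. For rational $\alpha\in(0,\frac12]$, Lemma 1 reads
$$\alpha(2-\alpha)s\le\alpha P+\delta.$$
Let $\beta=3-2\alpha\in[2,3)$. The index theorem gives $(K+\beta C)^2\le(|a|+3)^2/d$, that is,
$$2\beta P\le Q+\beta(\beta-2)s.$$
Eliminating $s$, we find
$$P\le\frac{2-\alpha}{3(3-2\alpha)}\,Q+\frac{1-2\alpha}{3\alpha}\,\delta.$$
The number $v=\alpha/\beta$ ranges over the rationals in $(0,\frac14]$, and in terms of it the last inequality is
$$9P\le2Q-4\delta+vQ+\frac\delta v.$$
Letting $v$ tend to $\sqrt{\delta/Q}<\frac14$ gives $P\le\gamma_0$. $\square$

## §2. Proof of theorem

In the terminology of [BS1], a divisor $L$ is *$\kappa$-jet ample* if $H^0(X,\mathcal O_X(L))$ surjects onto $\bigoplus_i\mathcal O_X(L)\otimes\mathcal O_X/\mathfrak m_{x_i}^{\kappa_i}$ for all distinct points $x_1,\dots,x_r$ and all positive integers $\kappa_i$ with sum $\kappa+1$. For $\kappa=1$ this is very ampleness.

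Let $\mu$ be the least positive integer with $\mu(\mu+1)>\gamma+2$, and put
$$J(\kappa)=\max\{\,m(\kappa+2-m):\ m=1,\dots,\mu\,\}.$$
Since $J(1)=2$ and $\gamma\le\gamma_0$, the theorem of the introduction is contained in the following one.

**Theorem\*.** *Let $\kappa\ge1$. If $k>\gamma+J(\kappa)$, then $kA$ is $\kappa$-jet ample.*

For comparison, [T] combined with [La1, Thm. 2.2] gives the condition $k>T+\lfloor(\kappa+2)^2/4\rfloor$. We always have $\gamma\le T$ and $J(\kappa)\le\lfloor(\kappa+2)^2/4\rfloor$. For large $\kappa$ the function $J$ is linear, with slope $\mu\approx\sqrt\gamma$. Adding $\kappa$ very ample divisors also gives a linear bound, but with slope about $\gamma$.

The number $\mu$ enters through the next lemma, which says that all Seshadri constants of $A$ are at least $1/\mu$. Adjunction is used in the same way by Bauer [Ba].

**Lemma 2.** *For every effective divisor $D$ and every point $x$, one has $\operatorname{mult}_xD\le\mu\,(A\cdot D)$.*

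*Proof.* We may assume that $D$ is an irreducible curve. Let $e=A\cdot D$ and $m=\operatorname{mult}_xD$. By the Proposition if $e=1$, and by (4) and (5) otherwise,
$$m(m-1)\le2p_a(D)\le e\gamma+2+e(e-1)<e\mu(\mu+1)+e(e-1).$$
If $m\ge e\mu+1$, the left side is at least $e^2\mu^2+e\mu$. Then $e(e-1)\mu^2<e(e-1)$, which is absurd. $\square$

We also need Sakai's form of Bogomolov's theorem ([Sa, Prop. 1]; see also [DF, §2]):

*Let $B$ be a big divisor with $B^2>0$ on a nonsingular complex projective surface $Y$. If $H^1(Y,\mathcal O_Y(K_Y+B))\ne0$, then there is an effective divisor $E\neq0$ such that $B-2E$ is big and $(B-E)\cdot E\le0$.*

*Proof of Theorem\*.* Put $n=\kappa+1\ge2$. Fix distinct points $x_i$ and positive integers $\kappa_i$ with sum $n$. Let $f\colon Y\to X$ blow up the $x_i$, with exceptional curves $E_i$, and put
$$M=kA-K,\qquad B=f^*M-\sum(\kappa_i+1)E_i.$$
Since $K_Y+B=f^*(kA)-\sum\kappa_iE_i$, it is enough to prove that $H^1(Y,\mathcal O_Y(K_Y+B))=0$.

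We first check that Sakai's theorem applies. Let $u=k-a/d$, so that $M\cdot A=du$ and $M^2=du^2-\Delta$. From (2) and $J(\kappa)\ge n$ we get $u>\frac\Delta6+\frac1d+n$. Hence
$$\sqrt d\,u>\frac\Delta6+\frac1{\sqrt d}+n\sqrt d\ge\frac\Delta6+n+1.$$
As $n+1\ge3$, squaring gives $M^2>(n+1)^2\ge\sum(\kappa_i+1)^2$. Thus $B^2>0$ and $B\cdot f^*A>0$, so $B$ is big.

Suppose that the cohomology group is nonzero, and let $E$ be Sakai's divisor. Write $E=f^*D-\sum m_iE_i$, where $D=f_*E\ge0$ and $m_i\le\operatorname{mult}_{x_i}D$. Put $e=A\cdot D$. The two properties of $E$ give
$$2e<du,\qquad (M-D)\cdot D\le\sum m_i(\kappa_i+1-m_i). \tag{6}$$
If $D=0$, the $m_i$ are nonpositive and not all zero, which contradicts (6). So $e\ge1$, and $m_i\le e\mu$ by Lemma 2.

Let $\Phi>0$ be the maximum of $m(n+1-m)$ over the integers $1\le m\le e\mu$. If $m_i\ge1$, then
$$m_i(\kappa_i+1-m_i)=\kappa_im_i-m_i(m_i-1)\le\frac{\kappa_i}n\bigl(nm_i-m_i(m_i-1)\bigr)\le\frac{\kappa_i}n\Phi.$$
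The terms of (6) with $m_i\le0$ are nonpositive. Therefore
$$(M-D)\cdot D\le\Phi. \tag{7}$$

If $e=1$, then $\Phi=J(\kappa)$, while the Proposition gives $(M-D)\cdot D\ge k-\gamma>J(\kappa)$. This contradicts (7).

Let $e\ge2$. Since $2(n-1)\ge n$, the maximum $\Phi$ is attained at some $m\ge2$. Put $j=\min\{e,m\}\ge2$. Then $j\le m\le j\mu$, so we can write $m=n_1+\dots+n_j$ with $1\le n_l\le\mu$. This gives
$$\Phi=\sum_ln_l(n+1-n_l)-\sum_{l\ne l'}n_ln_{l'}\le jJ(\kappa)-j(j-1).$$
On the other hand, the function
$$\varphi(t)=kt-\frac\Delta4-\frac{t(a+t)}d=t\Bigl(u-\frac td\Bigr)-\frac\Delta4$$
increases for $t\le du/2$. By (4), (6) and (5),
$$(M-D)\cdot D\ge\varphi(e)\ge\varphi(j)\ge j(k-\gamma)-j(j-1)>jJ(\kappa)-j(j-1).$$
This again contradicts (7). $\square$

*Proof of the Corollary.* We show that each of the three bounds is at least $\gamma+2$. For $(\mathbb P^2,\mathcal O(1))$ we have $T+2=0$. In every other case $K+2A$ is nef by Mori's classification of extremal rays, so
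$$a+2d\ge0,\qquad w:=(K+2A)^2=K^2+4(a+d)\ge0.$$
If $a<0$, then $0<a+2d+2\le\frac23b$, and
$$T+2=\frac{(a+2d+2)^2}{4d}-\frac w4\le\frac{b^2}{9d},$$
which suffices.

Assume now that $a\ge0$, and write $\chi=\chi(\mathcal O_X)$. Direct computation and Noether's formula give
$$Q=\frac{b^2}d-(w+2a+5d+18),\qquad \delta\le\max\{36\chi-4K^2,\,-K^2\}. \tag{8}$$
Since $-K^2\le4(a+d)$, we have $\delta\le36(\chi^++b)$. Now (ii) follows from $\gamma+2\le\frac29(Q+9)+\frac29\sqrt{Q\delta}$.

Next we claim that
$$2\chi\le w+6,\qquad\text{and}\qquad\chi\le a+2\ \text{ if $X$ is not of general type.} \tag{9}$$
This is clear if $\chi\le2$. Otherwise $X$ has positive Kodaira dimension. Let $K_0$ be the pull-back of the canonical divisor of its minimal model, and $r$ the number of blow-ups. Then $a\ge A\cdot K_0+r$, and
$$K_0^2=K^2+r\le w-3a.$$
In general type, Noether's inequality gives $2\chi\le K_0^2+6\le w+6$. In the elliptic case, the canonical bundle formula gives $K_0\equiv\nu F$, with $F$ a fibre and $\nu\ge\chi-2$. So $\chi\le a+2$, while $K_0^2=0$ gives $w\ge3a$. This proves (9).

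For $X$ not of general type we thus have $\chi^+\le b$, and (iii) follows from (ii).

Finally, (8) and (9) give $\delta\le14w+16(a+d)+108$. Using $2\sqrt{Q\delta}\le\frac{13}{54}Q+\frac{54}{13}\delta$, we obtain
$$\begin{aligned}
9(\gamma+2)&\le\frac{121}{54}Q+\frac2{13}\delta+18\\
&\le\frac{121}{54}\Bigl(\frac{b^2}d-w-2a-5d-18\Bigr)+\frac2{13}\bigl(14w+16a+16d+108\bigr)+18\ \le\ \frac{121}{54}\,\frac{b^2}d.
\end{aligned}$$
As $\frac{121}{486}<0.249$, this proves (i). $\square$

## §3. Examples

The first example shows that $\gamma_0$ is the right main term.

**Example 1.** *Let $N\ge13$ be odd. There is a sequence of elliptic surfaces $X$ with $\chi=\chi(\mathcal O_X)\to\infty$, ample divisors $A$ and integers $k$, such that $|kA|$ has a base point and*
$$\frac{A^2}\chi\to1,\qquad\frac{A\cdot K}\chi\to3N-12,\qquad\frac{K^2}\chi\to0,\qquad\frac k\chi\to2N^2-12N.$$

Along this sequence $Q/\chi\to(3N-12)^2$ and $\delta/\chi\to36$. Since
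$$\tfrac29\bigl((3N-12)^2+6(3N-12)-72\bigr)=2N^2-12N,$$
we get $k/\gamma_0\to1$, with all three terms of $\gamma_0$ of the same order. Letting $N\to\infty$ and using part (iii) of the Corollary proves (1).

We twist a base change of the elliptic modular surface so that its $N^2$ torsion sections become one irreducible curve. This configuration of sections is the one from which Livné [Li] built ball quotients. The divisibility by $N$ in Step 1 is due to Barth and Hulek [BH].

*Step 1: the modular surface.* Let $S\to B_0$ be the elliptic modular surface of level $N$, and $\chi_0=\chi(\mathcal O_S)$. We use the following facts ([Sh], [BH]).

- The singular fibres lie over the cusps and have type $I_N$.
- The $N$-torsion sections form a group $G\cong(\mathbb Z/N)^2$, which acts on $S$ by translations.
- These sections are disjoint and have self-intersection $-\chi_0$. Each component of a singular fibre meets exactly $N$ of them.
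- $2g(B_0)-2=(2-12/N)\chi_0$.

Let $O$ be the zero section and $\Sigma$ the sum of the $N^2$ sections. On each surface below, $F$ denotes a fibre.

Number the components of each singular fibre cyclically as $\Theta_0,\dots,\Theta_{N-1}$, with $\Theta_0$ meeting $O$. The divisor
$$N\,O-\sum_{\text{cusps}}\ \sum_i\frac{i(N-i)}2\,\Theta_i$$
is integral because $N$ is odd, and it has degree $1$ on every $\Theta_i$. Twist it by a pull-back from $B_0$ to obtain a line bundle $L$ that is trivial on $O$.

A line bundle that is trivial on the generic fibre and has degree $0$ on all fibre components is a pull-back from $B_0$. This applies to $NL-\Sigma$, and intersecting with $O$ gives
$$NL\equiv\Sigma+\chi_0F. \tag{10}$$
It also applies to $g^*L-L$ for $g\in G$, which is thus the pull-back of some $\lambda_g\in\operatorname{Pic}B_0$. The map $g\mapsto\lambda_g$ is a homomorphism, so $N\lambda_g=0$.

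*Step 2: the base curve.* Embed $B_0$ in its Jacobian, and fix a very ample divisor $H$ on the Jacobian. Let $m$ be a multiple of $N$; it will tend to infinity while $N$ stays fixed. The curve $B_1=[m]^{-1}(B_0)$ is the maximal abelian étale cover of $B_0$ of exponent $m$, so every $\lambda_g$ becomes trivial on it. Let $\nu$ be its degree over $B_0$. Since $[m]^*H\equiv m^2H$, we have $\deg H|_{B_1}=O(\nu/m^2)$.

Choose points $y_1,\dots,y_{N^2-1}\in B_1$. The divisor $H|_{B_1}+\sum(H|_{B_1}-y_i)$ is base point free. It yields a morphism $B_1\to\mathbb P^1$ whose degree $n$ satisfies
$$n\equiv1\pmod{N^2},\qquad n=o(\nu).$$
Let $\Gamma\to\mathbb P^1$ be a double cover branched at four general points, and put $B=B_1\times_{\mathbb P^1}\Gamma$. This is a nonsingular connected double cover of $B_1$, branched at $4n$ points, none of which lies over a cusp. The projection $h\colon B\to\Gamma$ has degree $n$. With $\chi=2\nu\chi_0$ we have
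$$2g(B)-2=(2-12/N)\chi+4n,\qquad n=o(\chi). \tag{11}$$

Give the genus one curve $\Gamma$ an origin $o$ that is not a branch point of $h$, and identify $G$ with $\Gamma[N]$. Let
$$C=\{(y,t)\in B\times\Gamma:\ h(y)=Nt\},$$
with projections $\rho\colon C\to B$ and $h'\colon C\to\Gamma$. Then $\rho$ is an étale $G$-cover, and $h'$ is $G$-equivariant of degree $n$. The curve $C$ is connected because $n$ is prime to $N$.

*Step 3: the twist.* The surface $\tilde S=S\times_{B_0}C$ is nonsingular, since $C\to B_0$ is unramified over the cusps. The diagonal action of $G$ on $\tilde S$ is free. Put $X_1=\tilde S/G$, with its fibration $\pi\colon X_1\to B$. As $\tilde S=X_1\times_BC$, the fibres of $\pi$ are smooth or of type $I_N$, and none is multiple. Hence
$$\chi(\mathcal O_{X_1})=\chi,\qquad K_{X_1}\equiv(2g(B)-2+\chi)F. \tag{12}$$
The group $G$ permutes the $N^2$ disjoint torsion sections of $\tilde S\to C$ simply transitively. So they all map isomorphically onto one curve in $X_1$. We identify this curve with $C$ by means of the zero section; then $\pi|_C=\rho$.

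Suppose that the isomorphism class of a line bundle on a projective $G$-variety is $G$-invariant. The lifts of the elements of $G$ to the bundle form a central extension of $G$ by $\mathbb C^*$. Its commutator is an alternating form on $G$, multiplicative in the bundle and compatible with equivariant pull-back. If the form is trivial, the extension splits and the bundle is linearizable.

The alternating forms on $G$ make up a cyclic group of order $N$. It is generated by the form of $\mathcal O_\Gamma(N\cdot o)$, which is nondegenerate [Mu, §23]. The pull-back of $L$ to $\tilde S$ is invariant by Step 2. So for some $j\in\{1,\dots,N\}$, its tensor product with the pull-back of $\mathcal O_\Gamma(jN\cdot o)$ descends to a line bundle $I$ on $X_1$. This bundle has degree $1$ on each component of a singular fibre. By (10) and the triviality of $L|_O$,
$$NI\equiv C+(\chi+jn)F,\qquad I|_C\sim jN\,h'^*(o). \tag{13}$$

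*Step 4: the polarization.* Choose $t_1,\dots,t_{jN-1}\in\Gamma$, general subject to having sum $o$. The points $Nt_i$ are distinct and avoid any prescribed finite set. So $h'^*(\sum t_i)$ consists of $r=(jN-1)n$ distinct points of $C$, lying on distinct smooth fibres of $\pi$. Let $\sigma\colon X\to X_1$ blow them up, with exceptional curves $E_1,\dots,E_r$, and let $C'\cong C$ be the strict transform of $C$.

For a divisor $\xi$ on $B$ of degree $-(n-1)/N^2$, put
$$A=\sigma^*(I+\pi^*\xi)-\sum E_i.$$
Since $\sum t_i\sim(jN-1)\,o$ as divisors, (13) gives
$$A|_{C'}\sim h'^*(o)+\rho^*\xi,\qquad A\cdot C'=1, \tag{14}$$
and
$$NA\equiv C'+(N-1)\sum(F-E_i)+cF,\qquad c=\chi+jn-\frac{n-1}N-(N-1)r.$$
For large $m$ we have $c>0$. Then $NA$ is numerically equivalent to an effective divisor which is supported on $C'$ and on fibres, and which contains a whole fibre. So $A$ has positive degree on every horizontal curve other than $C'$. Its degree is $1$ on $C'$, on the $E_i$ and on the components of the fibres of type $I_N$. It is $N-1$ on the curves $F-E_i$, and $N$ on the remaining fibres. It follows also that $A^2>0$, so $A$ is ample by Nakai's criterion.

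By (11), (12) and (13),
$$A^2=\chi+O(n),\qquad A\cdot K=(3N-12)\chi+O(n),\qquad K^2=-r=O(n).$$

*Step 5: the base point.* Pick $y\in h^{-1}(o)$, and let $z=(y,o)\in C$. Since $h^*(o)$ is reduced,
$$\rho^*(h^*(o)-y)-h'^*(o)=R-z,$$
where $R$ is effective and does not contain $z$. Put
$$k=\deg(K_C+z-R)=N^2\bigl(2g(B)-2-(n-1)\bigr)+n.$$
Then $k\equiv1\pmod{N^2}$, and $k=(2N^2-12N)\chi+O(n)$ by (11).

On $\Gamma$ we have $[N]^*(o)\sim N^2\,o$, so $N^2h'^*(o)\sim\rho^*h^*(o)$. With (14) and $K_C=\rho^*K_B$, this gives
$$kA|_{C'}\sim h'^*(o)+\rho^*\Bigl(\frac{k-1}{N^2}h^*(o)+k\xi\Bigr),\qquad K_C+z-R\sim h'^*(o)+\rho^*\bigl(K_B-h^*(o)+y\bigr).$$
Both left sides have degree $k$, so the two divisors on $B$ in parentheses have the same degree. As $\operatorname{Pic}^0B$ is divisible, we can choose $\xi$ so that they are linearly equivalent. Then
$$kA|_{C'}\sim K_C+z-R.$$
Every section of $\mathcal O_C(K_C+z)$ vanishes at $z$, and $R$ does not contain $z$. Hence $z$ is a base point of $|kA|$. $\square$

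The second example shows that the term $J(\kappa)$ is exact.

**Example 2.** Let $2\le p<q$ be coprime, with $p\le\kappa+1$. Let $X\subset\mathbb P(1,1,p,q)$ be the surface
$$y^q-z^p+x_0x_1^{pq-1}+x_0^{pq}=0,$$
where $y$ and $z$ have weights $p$ and $q$. It is quasi-smooth and misses the two singular points of the ambient space. So $X$ is nonsingular and $A=\mathcal O_X(1)$ is an ample line bundle. Moreover $A^2=1$, $K=(pq-p-q-2)A$, and the sections of $kA$ are given by forms of weight $k$ (see [Do]). Here $\Delta=0$, so by (2)
$$\gamma=T=(p-1)(q-1)-2.$$

The $\kappa$-jets at $(0:1:0:0)$ of the curve $x_0=0$ form the ring
$$\mathbb C[y,z]\big/\bigl((y^q-z^p)+(y,z)^{\kappa+1}\bigr),$$
which is graded by weight. Sections of $kA$ map into its part of weight at most $k$. The monomial $y^{\kappa+1-p}z^{p-1}$ is nonzero in this ring and has weight $\gamma+p(\kappa+2-p)+1$. Hence $kA$ is not $\kappa$-jet ample for
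$$k=\gamma+p(\kappa+2-p).$$
We have $\mu\ge p$, with equality if $q=p+1$. So this value of $k$ equals $\gamma+J(\kappa)$ when $p=\lceil\kappa/2\rceil+1$, and also when $q=p+1$ and $\kappa\ge2p-3$. Theorem\* is therefore sharp both in the range where $J$ is quadratic and in the range where it is linear.

**Remark.** It remains open whether (1) holds over all surfaces. If $K^2\ge a^2/(9d)$, then $T\le\frac29a^2/d+(a+1)/d$. If $K^2=o(a^2/d)$, then (9) and part (ii) of the Corollary apply. So a sequence exceeding $\frac29$ would have to consist of surfaces of general type on which $K^2A^2/(A\cdot K)^2$ accumulates at a number strictly between $0$ and $\frac19$.
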